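\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LM}{\mathbb{L}}
\newcommand{\s}{\mathbb{S}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\title[Entire spacelike graphs with slowly decaying mean curvature]{Entire spacelike graphs with slowly decaying prescribed mean curvature in the Lorentz--Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Entire spacelike hypersurfaces of constant positive mean curvature in $\LM^{m+1}$ are classified by their Cauchy horizons. We extend this picture to mean curvatures that may change sign and may decay like $|x|^{-a}$, for any $a<1$. If the mean curvature is positive on average at the scale $|x|^a$, then every horizon lies within $O(|x|^a)$ of an entire solution, and every entire solution lies within $O(|x|^a)$ of a horizon or a null hyperplane. The averaged condition is necessary for such a uniform statement, and the result fails for $a=1$. For $a<1/2$, and in general under a sharp integral condition, mean curvatures of size $|x|^{-a}$ admit exactly one solution in each regular domain.
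\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $m\ge2$, and denote by $(t,x)\in\R\times\R^m$ the points of the Lorentz--Minkowski space $\LM^{m+1}$. The graph $\Sigma_u$ of $u\in C^2(\R^m)$ is spacelike if $|\nabla u|<1$. Given a locally H\"older continuous function $\bar H$ on $\LM^{m+1}$, we call such a $u$ an \emph{entire solution} if its mean curvature $H_u$ is prescribed by $\bar H$, that is,
\begin{equation}\label{eq:pmc}
mH_u:=\div(w\nabla u)=m\bar H(u(x),x)\quad\text{in }\R^m,\qquad w=\frac1{\sqrt{1-|\nabla u|^2}} .
\end{equation}

A function $A(x)=\theta\cdot x+c$ with $|\theta|=1$ is \emph{null affine}. A \emph{horizon} is a finite, non-affine supremum $V$ of null affine functions, and $\{t>V(x)\}$ is the associated \emph{regular domain}. We write $V_u$ for the supremum of the null affine functions lying below $u$. The domain of dependence of $\Sigma_u$ is the regular domain of $V$ precisely when $V_u=V$ (see \cite{Bon,BSS}). In particular, $V_u=|x|$ means that $u(x)-|x|\to0$ at infinity, and $\Sigma_u$ is then said to be asymptotic to the light cone (ALC).

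For $\bar H=0$, entire solutions are affine by the theorem of Calabi and Cheng--Yau \cite{CY}. For a positive constant $\bar H$, Treibergs \cite{Tre} and Choi--Treibergs \cite{CT} determined the possible tangent cones at infinity. Bonsante, Seppi and Smillie completed the classification.

\begin{Theorem}[\cite{BSS}]\label{thm:BSS}
If $\bar H$ is a positive constant, then $u\mapsto V_u$ is a bijection from the set of entire solutions onto the set of horizons.
\end{Theorem}

Much less is known for variable $\bar H$. Ren, Wang and Xiao \cite{RWX} treat curvature functions pinched between positive constants, with smooth data at infinity. Cora, Iacopetti and Maniscalco \cite{CIM} construct ALC solutions when $\bar H$ is positive, bounded in $C^1$, satisfies a radial monotonicity condition, and admits two hyperboloids as barriers. They also show that the mean curvature of an ALC hypersurface is never in $L^m$. They leave two questions open: whether existence survives when the mean curvature decays, and whether uniqueness holds without a bound on the tilt. At the other extreme, rapidly decaying mean curvatures are studied in Born--Infeld theory, where solutions have finite energy (see \cite{BDP,DM}).

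This paper concerns the range in between. The radial solution with mean curvature $\kappa|x|^{-a}$, $0\le a<1$, satisfies
\[
1-u'(r)\sim c\,\kappa^{-2}r^{2a-2}.
\]
For $a\ge1/2$ it falls infinitely far below the light cone, and it falls faster when $\kappa$ is smaller. Radial sub- and supersolutions are then ordered the wrong way at infinity, so they do not produce solutions for non-radial $\bar H$. A change of sign of $\bar H$ is a further obstacle to the usual barriers.

\subsection{Main results}
A \emph{gauge} is a nondecreasing function $\sigma:[0,\infty)\to(0,\infty)$ such that $\sigma(r)(1+r)^{-b}$ is nonincreasing for some $b\in[0,1)$. The model is $\sigma(r)=(1+r)^a$ with $0\le a<1$. We write $\sigma(x)$ for $\sigma(|x|)$, and set
\[
G(r)=1+\int_0^r\frac{\sigma(s)^2}{(1+s)^2}\,ds .
\]
We say that $\bar H$ is \emph{$\sigma$-positive} if $\bar H(t,x)\ge H(x)$ for some $H\in L^\infty_{\rm loc}(\R^m)$ such that
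\begin{enumerate}[label=(H\arabic*),ref=H\arabic*]
\item\label{H1} $H\ge-\Lambda/\sigma$ for some $\Lambda>0$;
\item\label{H2} $\displaystyle\liminf_{|x|\to\infty}\ \sigma(x)^{1-m}\int_{B(x,K\sigma(x))}H\,dy>0$ for some $K>0$.
\end{enumerate}
Thus $H$ is at least of order $1/\sigma$ on average over large balls of radius comparable to $\sigma$. For instance, $H=h/\sigma$ qualifies whenever $h$ is bounded and periodic with positive mean. No upper bound, monotonicity or derivative bound is imposed on $\bar H$.

\begin{Theorem}\label{thm:main}
Let $\sigma$ be a gauge and let $\bar H$ be $\sigma$-positive. There is a constant $C$, depending only on $m$, $\sigma$ and $H$, with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item For every horizon $V$ there is an entire solution $u$ with $|u-V|\le C\sigma$ in $\R^m$.
\item For every entire solution $u$ there is $V$, either a horizon or a null affine function, with $|u-V|\le C\sigma$ in $\R^m$.
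\item There is an entire solution with $|x|-CG(|x|)\le u(x)\le|x|$ in $\R^m$.
\end{enumerate}
\end{Theorem}

In particular, every entire solution has a unique tangent cone at infinity,
\[
\lim_{r\to\infty}\frac{u(rx)}r=\max_{\theta\in L}\theta\cdot x ,
\]
where $L\subset\s^{m-1}$ is closed, and every closed $L$ with at least two points occurs. So the existence theorem of Treibergs and Choi--Treibergs holds for every decay rate $|x|^{-a}$ with $a<1$.

The averaged condition cannot be weakened.

\begin{Theorem}\label{thm:converse}
Let $\bar H=H(x)$ satisfy \eqref{H1}. Suppose that there is $C_1$ such that, for every $z\in\R^m$, some entire solution satisfies $\big|u(x)-|x-z|\big|\le C_1\sigma(x)$ in $\R^m$. Then \eqref{H2} holds.
\end{Theorem}

Hence, for time-independent functions satisfying \eqref{H1}, statement $(i)$ of Theorem~\ref{thm:main} is \emph{equivalent} to \eqref{H2}. This covers all nonnegative functions and, for $\sigma\equiv1$, all functions bounded from below.

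We next prescribe the horizon exactly. The relevant condition is
\begin{equation}\label{eq:W}
\int_1^\infty\frac{\sigma(r)^2}{r^2}\,dr<\infty ,
\end{equation}
which reads $a<1/2$ in the model case.

\begin{Theorem}\label{thm:class}
Let $\sigma$ be a gauge satisfying \eqref{eq:W}, and let $\bar H$ be $\sigma$-positive.
\begin{enumerate}[label=$(\roman*)$]
\item The map $u\mapsto V_u$ sends the set of entire solutions onto the set of horizons. In particular, an ALC solution exists.
\item If moreover $|\bar H(t,x)|\le\Lambda/\sigma(x)$ and $\bar H$ is nondecreasing in $t$, this map is a bijection.
\end{enumerate}
\end{Theorem}

The next statement shows that both thresholds, and the rate $G$, are optimal.

\begin{Proposition}\label{prop:sharp}
Let $\sigma$ be a gauge, or let $\sigma(r)=1+r$. Let $u\in C^2(\R^m)$ be spacelike, with $u(x)/|x|\to1$ and $H_u\le\Lambda/\sigma$. Then there are $c,C>0$ such that
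\[
\fint_{\partial B_r}(r-u)\ge c\,G(r)-C\qquad\text{for all }r>0 .
\]
Consequently, $u$ can be ALC only if \eqref{eq:W} holds, and the case $\sigma(r)=1+r$ cannot occur.
\end{Proposition}

Together, these results answer the first question of \cite{CIM}. Consider $H=O(|x|^{-a})$, positive on average in the sense of \eqref{H2}. For $a<1/2$ there is a unique ALC solution. For $1/2\le a<1$ there is none, but there is a solution tangent to the light cone at infinity. Its distance from the cone has the optimal order $|x|^{2a-1}$, or $\log|x|$ if $a=1/2$. For $a\ge1$ no solution is tangent to the light cone. When \eqref{eq:W} fails we do not claim uniqueness, and we do not know whether the null affine alternative in Theorem~\ref{thm:main}$(ii)$ occurs.

The gradient estimate behind Theorem~\ref{thm:class} also answers the second question. Let $I^+(o)$ be the chronological future of a point $o$, let $\ell$ be the Lorentzian distance from $o$, and let $T$ be the future unit radial field. The \emph{tilt} of a hypersurface with future unit normal $N$ is $-\langle N,T\rangle$.

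\begin{Corollary}\label{cor:unique}
Let $\bar H\in C^1(I^+(o))$ satisfy the assumptions of \cite[Theorem 1.4]{CIM}, namely $T(\ell\bar H)\ge c>0$ and $\|\bar H\|_{C^{0,\alpha}(I^+(o))}\le\Lambda$. Then there is at most one $C^2$ spacelike hypersurface with mean curvature $\bar H$ and domain of dependence $I^+(o)$.
\end{Corollary}

The proof of Theorem~\ref{thm:main} uses no barriers and has three steps. First, we prove an averaged version of the classical comparison with hyperboloids, which is the flat case of Hawking's singularity theorem. Second, we iterate it over all scales to find an approximate null supporting hyperplane at every point. This summation recalls the stability theory of Hyers and Rassias \cite{Ras}, where the exponent $1$ is also critical. Third, we solve Dirichlet problems whose boundary values are unknown, and select these values by a fixed point argument. Uniqueness combines the cosmological time of a regular domain (see \cite{Bon}) with a decay argument in the style of Agmon \cite{Agm}. The local theory is that of Bartnik and Simon \cite{BS}.

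Section~\ref{sec:prel} collects the preliminary material. The obstructions are proved in Section~\ref{sec:obs}, the height and gradient estimates in Section~\ref{sec:est}, and the existence and uniqueness results in Section~\ref{sec:proofs}.

\subsection*{Notation}
\begin{itemize}
\item[$-$] $B(x,r)$ is the open Euclidean ball, $B_r=B(0,r)$, and $\fint$ denotes an average.
\item[$-$] $c$ and $C$ are positive constants that may change from line to line. We write $f\approx g$ if $cg\le f\le Cg$.
\item[$-$] A future unit timelike vector is written $n=\gamma(1,\beta)$, where $|\beta|<1$ and $\gamma=(1-|\beta|^2)^{-1/2}$.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Gauges}
A gauge is Lipschitz continuous, and the definition gives
\begin{equation}\label{eq:g1}
\sigma(\lambda r)\le\lambda^b\sigma(r)\quad(\lambda\ge1),\qquad 0\le\sigma'(r)\le\frac{\sigma(r)}{1+r}\to0\quad(r\to\infty).
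\end{equation}
In particular, $\sigma(r)/r$ is nonincreasing, $G(r)=o(r)$, and
\begin{equation}\label{eq:g2}
\sum_{j\ge k}\frac{\sigma(r_j)}{r_j}\le C\,\frac{\sigma(r_k)}{r_k}\qquad\text{whenever }r_{j+1}\ge\tfrac32r_j>0\text{ for all }j .
\end{equation}
Moreover, for every segment $S\subset\R^m$,
\begin{equation}\label{eq:g3}
\fint_S\frac1\sigma\le\frac C{\max_S\sigma}.
\end{equation}
Indeed, put $\varrho=\max_S|x|$. Then $1/\sigma(x)\le(\varrho/|x|)^b/\sigma(\varrho)$ on $S$. If $|S|\le\varrho/2$, then $|x|\ge\varrho/2$ on $S$. Otherwise we use $\int_S|x|^{-b}\le2\int_0^\varrho s^{-b}\,ds$.

\subsection{Horizons}
The graph of a $1$-Lipschitz function on $\R^m$ meets each timelike line exactly once. It is therefore an entire $1$-Lipschitz graph in every Lorentz frame.

Let $V$ be a finite supremum of null affine functions. It is convex, and by compactness, at each $x$ it is supported by a null affine function. If $\theta$ is the gradient of that function, then
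\begin{equation}\label{eq:ray}
V(x+s\theta)=V(x)+s\qquad\text{for all }s\ge0 .
\end{equation}

For a $1$-Lipschitz function $u$ we set
\[
\mu(z,R)=\max_{\partial B(z,R)}u-R .
\]
This is nonincreasing in $R$, and
\begin{equation}\label{eq:mu}
\lim_{R\to\infty}\mu(z,R)=V_u(z)\in[-\infty,\infty).
\end{equation}
Indeed, $\mu(z,R)\ge A(z)$ for every null affine $A\le u$. Conversely, if the limit $t$ is finite, there are unit vectors $\theta_R$ with $u(y)\ge t+R-|z+R\theta_R-y|$ for all $y$. Along a subsequence this yields $u(y)\ge t+\theta\cdot(y-z)$.

\subsection{Maximizers}
Let $B$ be a ball and $\rho\in L^\infty(B)$. A $1$-Lipschitz function $u$ is a \emph{maximizer for $\rho$} in $B$ if it maximizes
\[
\int_B\Big(\sqrt{1-|\nabla u|^2}-\rho u\Big)dx
\]
among $1$-Lipschitz functions with the same boundary values. By concavity, spacelike $C^2$ solutions of $\div(w\nabla u)=\rho$ are maximizers. We use the following results of \cite{BS}.
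\begin{enumerate}[label=(B\arabic*),ref=B\arabic*]
\item\label{B1} (\cite[Section 1]{BS}) For $1$-Lipschitz boundary values there is a unique maximizer. If $u_j$ are maximizers for $\rho_j$, $u_j\to u$ uniformly and $\rho_j\to\rho$ weakly$^*$ in $L^\infty$, then $u$ is a maximizer for $\rho$.
\item\label{B2} (\cite[Theorem 4.1 and Corollary 4.2]{BS}) Outside the union of the chords $[x,y]$ of $B$ with $|u(x)-u(y)|=|x-y|$, a maximizer is $C^1$, satisfies $|\nabla u|<1$, and solves $\div(w\nabla u)=\rho$ weakly.
\item\label{B3} (\cite[Lemma 2.1]{BS}) Let $u\in C^2(B)$ be spacelike with $|H_u|\le\Lambda$, and set $L_r(x)=\{y:|y-x|^2-(u(y)-u(x))^2<r^2\}$. If $L_{2r}(x)\Subset B$, then
\[
w(x)^{-\alpha}\ge c\int_{L_r(x)}w^{-1-\alpha}\,dy ,
\]
where $\alpha=\alpha(m)>0$ and $c=c(m,\Lambda,r)>0$.
\end{enumerate}

\begin{Lemma}\label{lem:reg}
Let $u:\R^m\to\R$ be a maximizer for $\rho\in L^\infty_{\rm loc}(\R^m)$ in every ball. If $u$ is not null affine, then it is a $C^1$ spacelike weak solution of $\div(w\nabla u)=\rho$. It is $C^2$ if $\rho$ is locally H\"older continuous.
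\end{Lemma}
\begin{proof}
If a point lies on a null chord of $B_R$ for all large $R$, then $u$ has slope $1$ along a whole line. A $1$-Lipschitz function with this property is null affine. Otherwise \eqref{B2} applies at every point, and the last claim follows from elliptic regularity.
\end{proof}

Let $H$ be the function in \eqref{H1}--\eqref{H2}. We call a $1$-Lipschitz function $u$ on $\R^m$ \emph{admissible} if
\begin{equation}\label{eq:adm}
m\int H\,(u-k)_+\,dx\le\int_{\{u>k\}}\sqrt{1-|\nabla u|^2}\,dx
\end{equation}
for every cone $k(x)=t+|x-z|$ such that $\{u>k\}$ is bounded. Comparing $u$ with $\min\{u,k\}$ shows that entire solutions are admissible. So are the following functions.

\begin{Lemma}\label{lem:ext}
Let $V$ be a finite supremum of null affine functions, and let $\rho\in L^\infty(B_R)$ satisfy $\rho\ge mH$. Let $u$ be the maximizer for $\rho$ in $B_R$ with boundary values $V$, extended by $V$ outside $B_R$. Then $V\le u\le V+2R$, $V_u=V$, and $u$ is admissible.
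\end{Lemma}
\begin{proof}
The function $u$ is $1$-Lipschitz. Following the ray \eqref{eq:ray} from $x\in B_R$ to $\partial B_R$ gives both bounds. The identity $V_u=V$ follows from \eqref{eq:mu}. If $u(x)>k(x)$ at some $x\notin B_R$, then $u>k$ along the whole ray \eqref{eq:ray}. Hence, when $\{u>k\}$ is bounded, it lies in $B_R$. Then $\min\{u,k\}$ is a competitor, and \eqref{eq:adm} follows.
\end{proof}

\section{Proofs of Theorem \ref{thm:converse} and Proposition \ref{prop:sharp}}\label{sec:obs}

Both proofs rest on two observations. If $\varphi$ is compactly supported and equals $(t-u)_+$ near its support, then
\begin{equation}\label{eq:flux}
m\int H_u\,\varphi=\int_{\{\varphi>0\}}w|\nabla u|^2\ge\int_{\{\varphi>0\}}(w-1).
\end{equation}
Moreover, $w^{-2}\le2(1-\partial_eu)$ for every unit vector $e$.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We shall choose $K>4C_1$ large, then $L>2K$ large, and finally $|x|$ large. Set $s=\sigma(x)$. By \eqref{eq:g1}, we may assume $s/2\le\sigma\le2s$ on $B^*=B(x,(L+2K)s)$.

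Fix $z\in B(x,Ls)$ and let $u$ be the corresponding solution. Then $\big|u(y)-|y-z|\big|\le2C_1s$ on $B(z,2Ks)$. On this ball consider the compactly supported functions
\[
\varphi=(Ks-u)_+,\qquad\varphi_z(y)=\big((K+2C_1)s-|y-z|\big)_+ .
\]
They satisfy $0\le\varphi_z-\varphi\le4C_1s$, and $\varphi>0$ on $B'=B(z,Ks/2)$.

Along each radius of $B'$ the integral of $1-\partial_ru$ is at most $4C_1s$. Therefore $\fint_{B'}w^{-2}\le16mC_1/K$, and Jensen's inequality gives $\fint_{B'}w\ge(K/16mC_1)^{1/2}$. By \eqref{eq:flux} and \eqref{H1},
\[
\int H\varphi_z\ge\Big[\frac1m\Big(\sqrt{\frac K{16mC_1}}-1\Big)-8\cdot4^m\Lambda C_1\Big]|B'|\ge|B'| ,
\]
provided $K$ is large.

Now integrate in $z\in B(x,Ls)$ and divide by the constant $\int\varphi_z$. We obtain
\[
\int H\chi\ge c_KL^ms^{m-1},
\]
where $0\le\chi\le1$, $\chi=1$ on $B(x,(L-2K)s)$, and $\chi=0$ outside $B^*$. Using \eqref{H1} on the remaining annulus,
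\[
\int_{B^*}H\ge\big(c_KL^m-C_KL^{m-1}\big)s^{m-1}.
\]
For $L$ large this is \eqref{H2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For large $R$, the function $\varphi=(3R-u)_+$ is positive on $B_{2R}$, supported in $B_{4R}$, and bounded by $4R$. Since $\sigma(r)/r$ is nonincreasing and $m\ge2$, we have $\int_{B_{4R}}1/\sigma\le CR^m/\sigma(R)$. Thus \eqref{eq:flux} gives $\fint_{B_{2R}}w\le CR/\sigma(R)$.

The function $\psi(r)=\fint_{\partial B_r}(r-u)$ is nondecreasing. By Jensen's inequality,
\[
\psi(2R)-\psi(R)\ge cR\fint_{B_{2R}\setminus B_R}w^{-2}\ge c\,\frac{\sigma(R)^2}R .
\]
Summing over dyadic radii gives $\psi\ge cG-C$. If $u$ is ALC, then $\psi$ is bounded, so \eqref{eq:W} holds. If $\sigma(r)=1+r$, then $G(r)=1+r$, which contradicts $\psi(r)=o(r)$.
\end{proof}

\section{Main estimates}\label{sec:est}

\subsection{Height estimates}
Throughout this subsection $H$ satisfies \eqref{H1}--\eqref{H2}, and constants depend only on $m$, $\sigma$ and $H$. We first put \eqref{H2} in integral form.

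\begin{Lemma}\label{lem:avg}
There is a continuous function $\delta\approx\sigma$ on $\R^m$ with the following property. For every continuous, compactly supported $\varphi\ge0$,
\[
\int H\varphi\ge c\int\frac\varphi\sigma-C\int\frac{\varphi-\varphi_*}\sigma-C\max\varphi,\qquad\text{where }\varphi_*(x)=\inf_{B(x,\delta(x))}\varphi .
\]
\end{Lemma}
\begin{proof}
Let $\widetilde H=H+\Lambda/\sigma\ge0$ and $\delta(x)=K\sigma(\max\{|x|,r_1\})$. By \eqref{H2} and \eqref{eq:g1}, there is $c>0$ such that, if $r_1$ is large,
\[
\fint_{B(x,\delta(x))}\widetilde H\ge\frac{\Lambda+2c}{\sigma(x)}\qquad\text{for }|x|\ge r_1 .
\]
Fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)(\Lambda+2c)\ge\Lambda+c$, and enlarge $r_1$ so that $\delta$ is $\varepsilon$-Lipschitz. For $\zeta\in B_1$, the map $x\mapsto x+\delta(x)\zeta$ is a bi-Lipschitz homeomorphism of $\R^m$ with Jacobian at least $1-\varepsilon$. Changing variables and averaging in $\zeta$,
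\[
\int\widetilde H\varphi\ge(1-\varepsilon)\int\varphi_*(x)\fint_{B(x,\delta(x))}\widetilde H\;dx\ge(\Lambda+c)\int_{|x|\ge r_1}\frac{\varphi_*}\sigma .
\]
Subtracting $\Lambda\int\varphi/\sigma$ gives the claim.
\end{proof}

The next proposition is the key estimate. It says that an admissible function cannot be touched from above by a hyperboloid of radius much larger than $\sigma$. The contact point may have arbitrarily large slope, so the proof is carried out in a frame adapted to it.

\begin{Proposition}\label{prop:key}
There is $K_0$ such that every admissible $u$ satisfies
\begin{equation}\label{eq:key}
u(x)\le\mu(z,R)+\sqrt{|x-z|^2+K_0^2\,\sigma(|z|+R)^2}
\end{equation}
for all $z\in\R^m$, $R>0$ and $x\in\overline{B(z,R)}$.
\end{Proposition}
\begin{proof}
Let $M=K_0\sigma(|z|+R)$, with $K_0$ so large that $M\ge1$, and let $h(y)=\sqrt{|y-z|^2+M^2}$. Outside $B(z,R)$ we have $u-h<\mu(z,R)$. If \eqref{eq:key} fails, $u-h$ therefore attains a global maximum $t_0$ at some $x_0\in B(z,R)$. Put $P=(t_0,z)$ and write
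\[
(u(x_0),x_0)=P+Mn,\qquad n=\gamma(1,\beta),\qquad M\gamma=h(x_0)\le R+M .
\]

Take Lorentz coordinates $(\tau,\xi)$ with origin $P$ and time axis $n$. In these coordinates the graph of $u$ is the graph of a $1$-Lipschitz function $f$ with
\[
M-|\xi|\le f(\xi)\le\sqrt{M^2+|\xi|^2}.
\]
Consider the region
\[
\Omega=\{M/2+|\xi|<\tau<f(\xi)\}.
\]
In the original coordinates $\Omega=\{k(y)<t<u(y)\}$, where $k$ is the cone with vertex $P+Mn/2$. Let $\varphi=(u-k)_+$ be the vertical thickness of $\Omega$. We estimate the terms in \eqref{eq:adm} and Lemma~\ref{lem:avg}.

\smallskip\noindent\emph{Size of $\varphi$.}
On $\Omega$ we have $|\xi|<3M/4$ and $|\xi|<\tau<2M-|\xi|$. Thus $\Omega$ lies in the causal diamond with tips $P$ and $P+2Mn$. Timelike segments in this diamond have length at most $2M$, so $\varphi\le2M$. Also, $\varphi$ vanishes outside $B(z,2M\gamma)\subset B(z,2R+2M)$. Since $\Omega$ contains $\{M/2+|\xi|<\tau<M-|\xi|\}$, we have
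\[
\int\varphi=|\Omega|\ge cM^{m+1}.
\]

\smallskip\noindent\emph{The area term.}
The bi-Lipschitz map $y\mapsto\xi(u(y),y)$ has Jacobian $\gamma(1-\beta\cdot\nabla u)\ge\sqrt{1-|\nabla u|^2}$. Hence the right-hand side of \eqref{eq:adm} is at most $|B_M|$.

\smallskip\noindent\emph{The oscillation term.}
Let $y(\tau,\xi)$ denote the original space coordinate. Let $\Omega'$ be the set of points of $\Omega$ at which $\tau$ is within $\delta(y)$ of $f(\xi)$ or of $M/2+|\xi|$.

For $\Delta\in\R^m$, the vector $(\beta\cdot\Delta,\Delta)$ is orthogonal to $n$ and has length at most $|\Delta|$. Translation by it preserves $\tau$ and moves $\xi$ by at most $|\Delta|$. If $|\Delta|<\delta(y)$, it therefore sends the points of $\Omega\setminus\Omega'$ lying over $y$ to points of $\Omega$ lying over $y+\Delta$. So $\varphi-\varphi_*$ is bounded by the vertical thickness of $\Omega'$, and
\[
\int\frac{\varphi-\varphi_*}\sigma\,dy\le\int_{\Omega'}\frac{d\tau\,d\xi}{\sigma(y(\tau,\xi))}.
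\]

Fix $\xi$, and let $\tau_0$ be $f(\xi)$ or $M/2+|\xi|$. The set $J=\{\tau:|\tau-\tau_0|\le\delta(y(\tau,\xi))\}$ is compact, because $\delta$ is sublinear. Let $\delta_J$ be the maximum of $\delta(y(\cdot,\xi))$ on $J$. Then $J\subset[\tau_0-\delta_J,\tau_0+\delta_J]$. The affine map $y(\cdot,\xi)$ sends this interval to a segment, possibly a point, on which $\max\sigma\ge c\,\delta_J$. By \eqref{eq:g3}, $\int_Jd\tau/\sigma\le C$. Integrating over $|\xi|<M$, we obtain
\[
\int\frac{\varphi-\varphi_*}\sigma\le CM^m .
\]

\smallskip
Combining these estimates with \eqref{eq:adm} and Lemma~\ref{lem:avg}, we find
\[
M\le C\sigma(|z|+2R+2M)\le4C\max\{\sigma(|z|+R),\sigma(M)\}.
\]
Since $M=K_0\sigma(|z|+R)\ge K_0\sigma(0)$ and $\sigma$ is sublinear, this is impossible for large $K_0$.
\end{proof}

Iterating \eqref{eq:key} yields approximate null supporting hyperplanes.

\begin{Proposition}\label{prop:support}
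There is $C_0$ with the following property. For every admissible $u$ and every $x\in\R^m$ there is $\theta\in\s^{m-1}$ such that
\begin{equation}\label{eq:support}
u(y)\ge u(x)+\theta\cdot(y-x)-C_0\sigma(x)-C_0\sigma(y)\qquad\text{for all }y\in\R^m .
\end{equation}
If $x=0$, then also
\begin{equation}\label{eq:support0}
u(r\theta)\ge u(0)+r-C_0G(r)\qquad\text{for all }r\ge0 .
\end{equation}
\end{Proposition}
\begin{proof}
We construct points $x_k=x+r_k\theta_k$, with $|\theta_k|=1$, and control the defects
\[
e_k=u(x)+r_k-u(x_k)\ge0 .
\]
Let $r_0=1+|x|$. By \eqref{eq:key} with $z=x$ and $R=r_0$, there is $x_0$ with $e_0\le C\sigma(r_0)$.

Given $x_k$, apply \eqref{eq:key} at the point $x_k$, with $z=x+r_k\theta_k/2$ and $R=2r_k$. This gives $x_{k+1}\in\partial B(z,2r_k)$ with
\[
u(x_{k+1})\ge u(x_k)+\tfrac32r_k-C\sigma(r_k)^2/r_k .
\]
Hence $\frac32r_k\le r_{k+1}\le\frac52r_k$, and
\[
e_{k+1}+\big(\tfrac52r_k-r_{k+1}\big)\le e_k+C\sigma(r_k)^2/r_k .
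\]
The equation $|x_{k+1}-z|=2r_k$ can be rewritten as
\[
\tfrac12r_kr_{k+1}|\theta_{k+1}-\theta_k|^2=\big(\tfrac52r_k-r_{k+1}\big)\big(\tfrac32r_k+r_{k+1}\big).
\]
Setting $E_k=\sigma(r_0)+\sum_{j<k}\sigma(r_j)^2/r_j$, we conclude that
\[
e_k\le CE_k,\qquad|\theta_{k+1}-\theta_k|^2\le CE_{k+1}/r_k .
\]
For $j\ge k$ we have $\sqrt{E_{j+1}}\le\sqrt{E_k}+\sum_{i=k}^j\sigma(r_i)/\sqrt{r_i}$. Summing in $j$ and using \eqref{eq:g2}, we see that $\theta_k$ converges to some $\theta$, with
\begin{equation}\label{eq:angle}
|\theta-\theta_k|\le C\Big(\sqrt{E_k/r_k}+\sigma(r_k)/r_k\Big).
\end{equation}

Given $y$, let $D=r_0+|y-x|$, and let $k$ be the least index with $r_k\ge D^2/\sigma(D)$. We claim that $E_k\le C\sigma(D)$. The terms of $E_k$ with $r_j\le D$ add up to at most $\sigma(D)\sum_j\sigma(r_j)/r_j\le C\sigma(D)$. Each remaining term is at most $r_j\sigma(D)^2/D^2$, with $r_j<D^2/\sigma(D)$, and these bounds grow geometrically. This proves the claim.

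Since $r_k\ge cD$, \eqref{eq:angle} now gives $|\theta-\theta_k|\le C\sigma(D)/D$. Therefore
\begin{align*}
u(y)\ge u(x_k)-|x_k-y|&\ge u(x)-e_k+\theta_k\cdot(y-x)-\frac{D^2}{2r_k}\\
&\ge u(x)+\theta\cdot(y-x)-C\sigma(D).
\end{align*}
As $\sigma(D)\le C(\sigma(x)+\sigma(y))$, this is \eqref{eq:support}.

Finally, let $x=0$. For $r\le1$, \eqref{eq:support0} follows from the Lipschitz bound. For $r\ge1$, choose $k$ with $2r\le r_k\le5r$. Then $|x_k-r\theta|\le r_k-r+r|\theta-\theta_k|^2$, and so
\[
u(r\theta)\ge u(0)+r-e_k-r|\theta-\theta_k|^2\ge u(0)+r-CE_{k+1}.
\]
It remains to note that $E_{k+1}\le CG(5r)\le CG(r)$.
\end{proof}

When \eqref{eq:W} holds, we set
\[
\omega(r)=\int_r^\infty\frac{\sigma(s)^2}{s^2}\,ds .
\]
Then $\sigma(r)^2/r\le\omega(r)$, and $\omega(r)\to0$ as $r\to\infty$.

\begin{Lemma}\label{lem:wiener}
Assume \eqref{eq:W}, and let $u$ be admissible. Then $V_u$ is finite, and for all $x,z\in\R^m$,
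\begin{equation}\label{eq:wiener}
u(x)\le V_u(z)+\sqrt{|x-z|^2+C\sigma(D)^2}+C\omega(D),\qquad D=1+|x|+|z| .
\end{equation}
\end{Lemma}
\begin{proof}
For $R\ge D$, apply \eqref{eq:key} with radius $2R$ at a maximum point of $u$ on $\partial B(z,R)$. This gives $\mu(z,R)\le\mu(z,2R)+C\sigma(R)^2/R$. Summing over $R=2^jD$ and using \eqref{eq:mu}, we get $\mu(z,D)\le V_u(z)+C\omega(D)$. Now apply \eqref{eq:key} with $R=D$.
\end{proof}

\subsection{Gradient estimates}
The following estimate involves no derivative of the mean curvature. It can therefore be used in any Lorentz frame.

\begin{Lemma}\label{lem:tilt}
Let $u\in C^2(\R^m)$ be spacelike, with $u(0)\le1$ and $u(x)\ge\max\{0,\theta\cdot x\}$ for some $\theta\in\s^{m-1}$.
\begin{enumerate}[label=$(\roman*)$]
\item For every $\Lambda_1$ there are $R_0$ and $C$, depending only on $m$ and $\Lambda_1$, such that $|H_u|\le\Lambda_1$ in $B_{R_0}$ implies $w\le C$ in $\overline{B_1}$.
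\item There is $\varepsilon_0=\varepsilon_0(m)>0$ such that $\sup_{B_{1/\varepsilon_0}}|H_u|\ge\varepsilon_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider a sequence $u_j$ of such functions with $|H_{u_j}|\le\Lambda_1$ in $B_j$. Along a subsequence, $u_j\to u$ locally uniformly and $mH_{u_j}\to\rho$ locally weakly$^*$. The limit satisfies $u\ge\max\{0,\theta\cdot x\}$ for some unit $\theta$, so it is not affine. By \eqref{B1} and Lemma~\ref{lem:reg}, it is a $C^1$ spacelike solution of $\div(w\nabla u)=\rho$.

If $(ii)$ fails, we can arrange $\rho=0$. Then $u$ is affine by \cite{CY}, a contradiction.

If $(i)$ fails, we can arrange that $w_j(x_j)\to\infty$, with $x_j\to x_0\in\overline{B_1}$. Choose $\kappa>0$ with $|\nabla u|\le1-2\kappa$ in $B_3$, and $r>0$ with $4r^2<\kappa$. For large $j$, the function
\[
y\mapsto|y-x_j|^2-(u_j(y)-u_j(x_j))^2
\]
is at least $\kappa$ on $\partial B(x_j,1)$, and it is nondecreasing along rays from $x_j$. The sets in \eqref{B3}, defined by $u_j$, thus satisfy
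\[
B:=B(x_0,r/2)\subset L_r(x_j),\qquad L_{2r}(x_j)\subset B(x_j,1).
\]
It follows from \eqref{B3} that $\int_Bw_j^{-1}\to0$.

On the other hand, let $\psi=u+\varepsilon(r^2/8-|x-x_0|^2)$, with $\varepsilon>0$ so small that $|\nabla\psi|\le1-\kappa$ in $B$ and $m\Lambda_1\varepsilon r^2<\sqrt\kappa$. For large $j$ we have $\psi<u_j$ on $\partial B$, $\psi>u_j$ on $B(x_0,r/4)$, and $\psi-u_j\le\varepsilon r^2$ in $B$. Comparing $u_j$ with $\max\{u_j,\psi\}$ in $B$ gives
\[
\int_Bw_j^{-1}\ge\big(\sqrt\kappa-m\Lambda_1\varepsilon r^2\big)|B_{r/4}|>0 ,
\]
a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{thm:main}, Theorem \ref{thm:class} and Corollary \ref{cor:unique}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with $(ii)$. Let $\theta(x)$ be given by Proposition~\ref{prop:support}, and set
\[
V(y)=\sup_{x\in\R^m}\big[u(x)+\theta(x)\cdot(y-x)-C_0\sigma(x)\big].
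\]
By \eqref{eq:support}, $V\le u+C_0\sigma$. Taking $x=y$ gives $V\ge u-C_0\sigma$. This proves $(ii)$.

\medskip\noindent\emph{Step 1: selection of the boundary values.}
Let $A_1,\dots,A_N$ be null affine functions with distinct gradients $\theta_1,\dots,\theta_N$, and let $R>0$. We construct a maximizer $u$ for $m\bar H(u(x),x)$ in $B_R$ such that
\begin{equation}\label{eq:finite}
\big|u-\max_jA_j\big|\le C_0\sigma\qquad\text{in }B_R .
\end{equation}
Since $\sigma$ is sublinear, we can choose $S\ge2R$ so that
\begin{equation}\label{eq:S}
S(1-\theta_i\cdot\theta_j)>T:=2C_0\sigma(R+S)\qquad\text{for all }i\ne j .
\end{equation}
Let $\mathcal K$ be the compact convex set of $1$-Lipschitz functions $v$ on $\overline{B_R}$ with $|v-\max_jA_j|\le T+2R$. For $v\in\mathcal K$ and $d\in[0,T]^N$, let $u_{v,d}$ be the function of Lemma~\ref{lem:ext} with
\[
V=\max_j(A_j-d_j),\qquad\rho(x)=m\bar H(v(x),x).
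\]
Its restriction to $\overline{B_R}$ belongs to $\mathcal K$. By \eqref{B1} and compactness, it depends continuously on $(v,d)$, uniformly on $\R^m$. Put
\[
q_j(u)=\inf_{\R^m}\big(u-A_j+C_0\sigma\big),\qquad d_j'=\min\{T,\;d_j+q_j(u_{v,d})\}.
\]
Since $u_{v,d}\ge A_j-d_j$, we have $d_j'\in[0,T]$. By Schauder's theorem, the map $(v,d)\mapsto(u_{v,d}|_{\overline{B_R}},d')$ has a fixed point. The corresponding function $u=u_{v,d}$ is admissible, it is a maximizer for $m\bar H(u(x),x)$ in $B_R$, and
\begin{equation}\label{eq:compl}
q_j(u)\ge0\ \text{ for all }j,\qquad q_j(u)=0\ \text{ if }d_j<T .
\end{equation}
The first property gives $u\ge\max_jA_j-C_0\sigma$.

For the upper bound, fix $x\in B_R$ and let $\theta$ be as in \eqref{eq:support}. For $s\ge2R$ the point $x+s\theta$ lies outside $B_R$, so
\[
\max_i\big(A_i(x)-d_i+s\,\theta\cdot\theta_i\big)=u(x+s\theta)\ge u(x)+s-2C_0\sigma(R+s).
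\]
Letting $s\to\infty$ shows that $\theta=\theta_j$ for some $j$. Now take $s=S$. By \eqref{eq:S} and the inequality $A_i(x)-d_i\le u(x)$, the maximum can only be attained at $i=j$. Hence
\[
u(x)\le A_j(x)-d_j+T .
\]
If $d_j=T$, this gives $u(x)\le A_j(x)$. If $d_j<T$, then \eqref{eq:compl} and \eqref{eq:support} give
\[
0=q_j(u)\ge u(x)-A_j(x)-C_0\sigma(x).
\]
In both cases \eqref{eq:finite} follows. Although $T$ depends on $R$ and on the directions $\theta_j$, the constant $C_0$ does not.

\medskip\noindent\emph{Step 2: proof of $(i)$.}
Let $V$ be a horizon. Choose null affine functions $A_1,A_2,\dots$ supporting $V$ at a countable dense set of points. Two of them with the same gradient coincide, and we discard repetitions in Step~1. The functions $\max_{j\le N}A_j$ converge to $V$ locally uniformly.

Let $u_N$ be given by Step~1 for $A_1,\dots,A_N$ and $R=N$. A subsequence converges locally uniformly to a function $u$ with $|u-V|\le C_0\sigma$. By \eqref{B1}, $u$ is a maximizer for $m\bar H(u(x),x)$ in every ball. Since $u(r\theta)/r\to1$ for at least two unit vectors $\theta$, it is not null affine. By Lemma~\ref{lem:reg}, it is an entire solution.

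\medskip\noindent\emph{Step 3: proof of $(iii)$.}
Let $A_j(x)=\theta_j\cdot x$, where the $\theta_j$ are distinct and dense in $\s^{m-1}$. Repeat Step~1 with
\[
q_j(u)=\inf_{r\ge0}\big(u(r\theta_j)-r+C_0G(r)\big),\qquad T=C_0G(S),
\]
choosing $S\ge2R$ so that $S(1-\theta_i\cdot\theta_j)>T$ for $i\ne j$ in $\{1,\dots,N\}$. This is possible because $G$ is sublinear.

The fixed point satisfies \eqref{eq:compl}, so $u(r\theta_j)\ge r-C_0G(r)$ for $j\le N$. The argument for the upper bound, applied at $x=0$ with \eqref{eq:support0} in place of \eqref{eq:support}, gives $u(0)\le0$. Hence $u\le|x|$. Passing to the limit as in Step~2 proves $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}$(i)$]
Let $u$ be an entire solution. By Lemma~\ref{lem:wiener}, $V_u$ is finite. Suppose that it is affine, with gradient $\theta$. Taking $z=x-s\theta$ in \eqref{eq:wiener} and letting $s\to\infty$ gives $u\le V_u$. So $u$ is null affine, which is absurd. Thus $V_u$ is a horizon.

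Conversely, let $V$ be a horizon. By Schauder's theorem, applied as in Step~1 above but only in the variable $v$, there is a maximizer $u_R$ for $m\bar H(u_R(x),x)$ in $B_R$ with boundary values $V$. Extend it by $V$. By Lemmas~\ref{lem:ext} and~\ref{lem:wiener}, $u_R\ge V$, and $u_R$ satisfies \eqref{eq:wiener} with $V$ in place of $V_u$.

A subsequence therefore converges, as $R\to\infty$, to a function $u$ with the same two properties. Letting $|x|\to\infty$ in \eqref{eq:wiener} and using \eqref{eq:mu}, we get $V_u=V$. In particular $u$ is not null affine. By \eqref{B1} and Lemma~\ref{lem:reg}, it is an entire solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}$(ii)$]
Let $u,v$ be entire solutions with $V_u=V_v=V$. Both are strictly above $V$, by \eqref{eq:ray}. Fix $s>0$ and put $f=(u-v-s)_+$. By symmetry, it suffices to prove that $f\equiv0$.

Let $w$ refer to $u$, and set
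\[
W=\frac1{u-V},\qquad\theta=\nabla V,\qquad Q=\int_0^1Da\big(\nabla v+t\nabla(u-v)\big)\,dt ,
\]
where $a(p)=p/\sqrt{1-|p|^2}$. Then $|\theta|=1$ almost everywhere, and $Q\ge\mathrm{Id}$. Since $\bar H$ is nondecreasing in $t$, we have $\div(Q\nabla(u-v))\ge0$ on $\{u>v\}$. Testing with $\eta^2f$, where $\eta$ is Lipschitz and compactly supported, gives
\begin{equation}\label{eq:cacc}
\int Q\nabla(\eta f)\cdot\nabla(\eta f)\le\int f^2\,Q\nabla\eta\cdot\nabla\eta .
\end{equation}

\medskip\noindent\emph{Step 1: there is $r_s$ such that, at almost every $x$ with $|x|\ge r_s$ and $f(x)>0$,}
\begin{equation}\label{eq:ell}
w\approx\sigma W\le\frac\sigma s,\qquad c\,w^3(\theta\cdot\zeta)^2\le Q\zeta\cdot\zeta\le Cw^3|\zeta|^2\quad\text{for all }\zeta\in\R^m .
\end{equation}

Let $x$ be such a point at which $V$ is differentiable, and let $X=(u(x),x)$. The function $V$ lies above an affine function of slope less than $1$, so the part of its graph in the causal past of $X$ is compact. Let $P=(V(p),p)$ be a point of this set at maximal Lorentzian distance $\lambda>0$ from $X$, and write
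\[
X=P+\lambda n,\qquad n=\gamma(1,\beta).
\]
The past hyperboloid of radius $\lambda$ centered at $X$ touches the graph of $V$ from below at $P$. By convexity, its tangent hyperplane supports $V$. Thus
\[
V(p)+\beta\cdot(y-p)\le V(y)\le V(p)+|y-p|\qquad\text{for all }y .
\]
Taking $y=x$, and using also $V(p)\ge V(x)+\theta\cdot(p-x)$, we find
\begin{equation}\label{eq:cosmo}
\frac\lambda{2\gamma}\le u(x)-V(x)\le\frac\lambda\gamma,\qquad|\theta-\beta|^2\le2(1-\theta\cdot\beta)\le\frac2{\gamma^2}.
\end{equation}
In particular, $s<\lambda/\gamma$.

Apply \eqref{eq:wiener} with $z=p$. If $|x|$ is large, its last term is at most $s/4\le\lambda/(4\gamma)$. Hence
\[
|x-p|^2+\frac{\lambda^2}2\le\Big(\lambda\gamma-\frac\lambda{4\gamma}\Big)^2\le|x-p|^2+C\sigma(D)^2,\qquad D=1+|x|+|p| .
\]
It follows that $\lambda\le C\sigma(D)$, and that
\[
|x-p|\le\lambda\gamma\le\lambda^2/s\le C\sigma(D)^2/s=o(D).
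\]
So, as $|x|\to\infty$, we have $D\le3|x|$, $\lambda\le C\sigma(x)$ and $\lambda\gamma=o(|x|)$.

Pass to the Lorentz frame with origin $P$ and time axis $n$, and rescale lengths by $1/\lambda$. The graphs of $u$ and $v$ become graphs of functions $u',v'$ with $u'(0)=1$ and $v'(0)\le1$. Both lie above the horizontal hyperplane and above a null hyperplane through the origin. The points of these graphs over a fixed ball have original space coordinate within $O(\lambda\gamma)=o(|x|)$ of $x$. At these points, for $|x|$ large, the rescaled mean curvatures are bounded by $2\Lambda\lambda/\sigma(x)\le C$.

Lemma~\ref{lem:tilt}$(ii)$ now gives $\lambda\approx\sigma(x)$. The point $(v(x),x)$ is in the past of $X$ and above the horizontal hyperplane, so in the new frame it lies over $\overline{B_1}$. By Lemma~\ref{lem:tilt}$(i)$, the vectors $q=\nabla u(x)$ and $q=\nabla v(x)$ satisfy
\[
\gamma(1-q\cdot\beta)\le C\sqrt{1-|q|^2}.
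\]
This condition is convex in $q$, so it holds on the segment joining them. Since
\[
2(1-q\cdot\beta)=|q-\beta|^2+(1-|q|^2)+\gamma^{-2},
\]
on that segment we have $1-|q|^2\approx\gamma^{-2}$ and $|q-\beta|\le C/\gamma$. By \eqref{eq:cosmo}, also $|q-\theta|\le C/\gamma$. Now \eqref{eq:ell} follows from \eqref{eq:cosmo} and the formula
\[
Da(q)\zeta\cdot\zeta=(1-|q|^2)^{-1/2}|\zeta|^2+(1-|q|^2)^{-3/2}(q\cdot\zeta)^2 .
\]

\medskip\noindent\emph{Step 2: a Hardy inequality.}
Let $R\ge r_s$, let $\eta$ be supported in $\{R\le|x|\le4R\}$, and put $\varphi=\eta f$. Since $V$ is convex, $\int\theta\cdot\nabla(\varphi^2W^2)\le0$. Moreover,
\[
\theta\cdot\nabla W=W^2(1-\theta\cdot\nabla u)\ge\frac{W^2}{2w^2}.
\]
Therefore
\[
\int\varphi^2W^3w^{-2}\le2\int W^2|\varphi|\,|\theta\cdot\nabla\varphi| .
\]
On $\{\varphi\ne0\}$ we have $W\approx w/\sigma(R)$ by \eqref{eq:ell}. The Cauchy--Schwarz inequality then gives
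\[
\int w\varphi^2\le C\sigma(R)^2\int w^3(\theta\cdot\nabla\varphi)^2 .
\]
Combining this with \eqref{eq:cacc} and \eqref{eq:ell}, we obtain
\begin{equation}\label{eq:hardy}
\int wf^2\eta^2\le L^2\int wf^2|\nabla\eta|^2,\qquad L=\frac{C\sigma(R)^2}s .
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Let
\[
I(t)=\int_{2R-t\le|x|\le3R+t}wf^2 .
\]
By \eqref{eq:hardy}, $I(t)\le\frac14I(t+2L)$ whenever $t\ge0$ and $t+2L\le R$. Since $f$ grows at most linearly and $w\le C\sigma/s$ on $\{f>0\}$ for $|x|\ge r_s$, iteration gives
\[
I(0)\le C_sR^{m+3}\exp\big(-c\,sR/\sigma(R)^2\big).
\]
By \eqref{eq:W}, there are radii $R_k\to\infty$ with $\sigma(R_k)^2\log R_k/R_k\to0$. Along these radii, $I(0)\to0$.

Finally, use \eqref{eq:cacc} with $\eta=1$ on $B_{2R}$, $\eta=0$ outside $B_{3R}$, and $|\nabla\eta|\le1/R$. By \eqref{eq:ell},
\[
\int_{B_{2R}}|\nabla f|^2\le C\,\frac{\sigma(R)^2}{s^2R^2}\,I(0),
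\]
and the right-hand side tends to $0$ along $R_k$. So $f$ is constant. Since $V_u=V$, we have $\inf(u-V)=0$. As $v>V$, the function $f$ vanishes somewhere, and hence $f\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
We may assume that $o$ is the origin. Since $\bar H$ is bounded, integrating $T(\ell\bar H)\ge c$ along rays from $o$ gives $c\le\bar H\le\Lambda$.

Let $\Sigma$ be a hypersurface as in the statement. By \cite[Section 2]{CIM}, it is both a radial graph and the graph of a function $u$ with $u-|x|\to0$. The maximum principle gives $u\le\sqrt{|x|^2+c^{-2}}$, that is, $\ell\le1/c$ on $\Sigma$.

Given $X\in\Sigma$, use the Lorentz frame with origin $o$ and time axis $T(X)$, and rescale lengths by $1/\ell(X)$. The rescaled hypersurface lies above the light cone and passes through $(1,0)$. Its mean curvature is bounded by $\Lambda\ell(X)\le\Lambda/c$. Lemma~\ref{lem:tilt} then gives $\ell(X)\ge\varepsilon_0/\Lambda$, together with a bound for the tilt at $X$ that depends only on $m$ and $\Lambda/c$.

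Thus every such hypersurface lies between two hyperboloids and has bounded tilt. Uniqueness in this class is \cite[Theorem 1.4]{CIM}.
\end{proof}

\end{document}
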